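\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sing}{\mathfrak S}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\title{Moments of primes in short intervals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Montgomery and Soundararajan on the Gaussian moments of reduced residues, on sums of the singular series, and, under a Hardy--Littlewood hypothesis, on the moments of $\psi(n+H)-\psi(n)-H$. The saving $h^{-1/(7k)}$ in their unconditional estimates is improved to $h^{-1/2+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

In Cram\'er's model [4] the integers are declared prime independently of one another, and $\psi(n+H)-\psi(n)$, for $n\le N$, has variance about $H\log N$. The primes themselves are correlated. For a set $\D$ of $k$ integers, Hardy \& Littlewood [7] conjectured that $\prod_{d\in\D}\Lambda(n+d)$ has mean value
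\[
\Sing(\D)=\prod_p\Big(1-\frac1p\Big)^{-k}\Big(1-\frac{\nu_p(\D)}p\Big),\tag{1}
\]
where $\nu_p(\D)$ counts the classes modulo $p$ that $\D$ occupies. Gallagher [5] proved that $\Sing(\D)$ is $1$ on average, so that the conjecture agrees with the model when $H\asymp\log N$. Montgomery \& Soundararajan [9] determined the finer averages that govern longer intervals, and were led to a normal law with the smaller variance $H\log(N/H)$. We give a short proof of their three theorems, with stronger error terms.

The averages in question are
\[
R_k(h)=\sum_{\substack{1\le d_1,\dots,d_k\le h\\ d_i\text{ distinct}}}\Sing_0(\{d_1,\dots,d_k\}),
\qquad
\Sing_0(\D)=\sum_{\mathcal I\subseteq\D}(-1)^{|\D\setminus\mathcal I|}\Sing(\mathcal I).\tag{2}
\]
They are approached through the reduced residues modulo $q$. Let $y(n)=q/\phi(q)-1$ if $(n,q)=1$, let $y(n)=-1$ otherwise, and put
\[
V_k(q;h)=\frac1q\sum_{n=1}^q\Big(\sum_{d=1}^h y(n+d)\Big)^k.\tag{3}
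\]
We write $\mu_k$ for the number of partitions of $k$ objects into pairs, which is also the $k$th moment of the standard normal law. For odd $k$ the expression $\mu_kx^{k/2}$ means $0$. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $k$, $K$ and $\eps$.

\begin{theorem}
For all positive integers $q$, $h$ and $k$,
\[
V_k(q;h)=\mu_kV_2(q;h)^{k/2}+O\big(h^{(k-1)/2+\eps}(q/\phi(q))^k\big).
\]
\end{theorem}

The error term in [9, Theorem 1] is $h^{k/2-1/(7k)}(q/\phi(q))^{2^k+k/2}$.

\begin{theorem}
Let $A=2-C_0-\log2\pi$, where $C_0$ is Euler's constant. For all integers $h\ge2$ and $k\ge1$,
\[
R_k(h)=\mu_k(-h\log h+Ah)^{k/2}+O\big(h^{(k-1)/2+\eps}\big).
\]
\end{theorem}

The exponent in [9, Theorem 2] is $k/2-1/(7k)+\eps$. The exponent $(k-1)/2$ cannot be lowered when $k=3$, since de la Bret\`eche [3] has shown that $R_3(h)\sim\frac92h(\log h)^2$.

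For the primes, put
\[
M_K(N;H)=\sum_{n=1}^N(\psi(n+H)-\psi(n)-H)^K.
\]

\begin{theorem}
Let $K\ge1$, $N\ge3$ and $H$ be integers with $\log N\le H\le N^{1/K}$. Assume that
\[
\sum_{n\le x}\ \prod_{d\in\D}\Lambda(n+d)=\Sing(\D)x+O(N^{1/2+\eps})\tag{4}
\]
uniformly for $0\le x\le N$ and for $\D\subseteq\{1,\dots,H\}$ with $1\le|\D|\le K$. Then, with $B=A-1$,
\begin{align*}
M_K(N;H)={}&\mu_KH^{K/2}\int_1^N\Big(\log\frac xH+B\Big)^{K/2}dx\\
&+O\big(N(H\log N)^{(K-1)/2}(\log N+H^\eps)+H^KN^{1/2+\eps}\big).
\end{align*}
\end{theorem}

The first error term is $\ll N(H\log N)^{K/2}(H/\log N)^{-1/4}$. Thus Theorem~3 contains [9, Theorem 3], where the last exponent is $-1/(8K)$. As in [9], the method of moments then shows that $(\psi(n+H)-\psi(n)-H)/\sqrt{H\log N}$ is asymptotically standard normal for $n\le N$, provided that $H/\log N\to\infty$, that $\log H=o(\log N)$, and that (4) holds for every $K$.

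The difficulty in these theorems is to bound the contribution of fractions $\alpha_1,\dots,\alpha_k$ that sum to an integer without cancelling in pairs. In [9] this is done by quoting the basic inequality of Montgomery \& Vaughan [10] and the intricate case analysis of their Lemmas 7 and 8. We use none of these. We add the fractions one at a time and watch the denominator of the partial sum. A step that raises this denominator costs nothing, and any other step costs at most a factor $h$. Reversing the order of summation exchanges rises and falls, so at most half of the steps need be paid for. When the fractions do not cancel in pairs, a suitable order saves a further factor $h^{1/2}$.

A second simplification comes from the fact that $y(n)$ takes only two values, as does $\Lambda(n+d)-1$ to a good approximation. A single polynomial identity therefore links $R_k$ both to $V_k$ and to $M_K$. It replaces the two separate combinatorial arguments of [9, \S\S2--3].

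Several ingredients come from earlier work. The Fourier expansion of $V_k$ is from [10]. The route from reduced residues to primes, and the truncation of the Euler product, are from [9]. Bloom \& Maynard [2] bound the additive energy of sets of rationals by adding one fraction at a time, with divisor-function weights that grow at each step, and Lemma~1 uses weights in the same way. The closest work is that of Bloom \& Kuperberg [1], who use the spacing of Farey fractions and a well-chosen partition of the variables, within a parametrization by relative greatest common divisors. For odd $k$ they obtain sharper forms of Theorems 1 and 2, with a power of $\log h$ in place of $h^\eps$. For even $k\ge4$ we know of no earlier improvement of the exponent in [9]. Lemma~3 belongs to the classical combinatorics of binomial moments, for which see [5] and [8]. Lemma~5 is due to Goldston [6], and is proved here for completeness.

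\section{Proof of Theorem 1}

The case $h=1$ is trivial, and $V_k(q;h)$ depends only on the primes dividing $q$. So let $h\ge2$, let $q$ be squarefree, and put $L=q/\phi(q)$. Fix $K\ge2$; we shall prove the theorem for all $k\le K$. Call $q$ \emph{smooth} if its prime factors are at most $h^K$. In that case $L\ll\log h$, by Mertens' estimate.

Let $G$ be the group of fractions $b/q$ modulo $1$. For $\alpha\in G$ let $r(\alpha)$ be the reduced denominator, let $\|\alpha\|$ be the distance to the nearest integer, and put $F(\alpha)=\min(h,1/\|\alpha\|)$. Then
\[
F(\alpha)\le\min(h,r(\alpha))\qquad(\alpha\ne0).\tag{5}
\]
To the step from $\sigma$ to $\sigma+\alpha$ we attach the two numbers
\[
t(\sigma,\alpha)=r(\alpha)\frac{r(\sigma+\alpha)}{r(\sigma)},\qquad
t'(\sigma,\alpha)=r(\alpha)\frac{r(\sigma)}{r(\sigma+\alpha)}.
\]
By the Chinese Remainder Theorem, $\alpha$ is uniquely a sum of components $\alpha^{(p)}\in\frac1p\mathbb Z/\mathbb Z$ with $p\mid q$. Write $r(\alpha)=umv$, placing a prime $p\mid r(\alpha)$ in $u$ if $\sigma^{(p)}=-\alpha^{(p)}$, in $v$ if $\sigma^{(p)}=0$, and in $m$ otherwise. Then $um\mid r(\sigma)$ and $r(\sigma+\alpha)=r(\sigma)v/u$, so that
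\[
t(\sigma,\alpha)=mv^2,\qquad t'(\sigma,\alpha)=mu^2.\tag{6}
\]
As usual, $\omega(n)$ counts the prime factors of $n$.

\begin{lemma}
Let $q$ be smooth and let $C\ge1$ be fixed. Uniformly for $\sigma\in G$,
\[
\sum_{\alpha\in G}\min\Big(1,\frac{F(\alpha)}{t(\sigma,\alpha)}\Big)C^{\omega(r(\sigma+\alpha))}\ll h^\eps(3C)^{\omega(r(\sigma))}.
\]
\end{lemma}

\begin{proof}
There are at most $3^{\omega(r(\sigma))}$ possibilities for the pair $u,m$, and $\omega(r(\sigma+\alpha))\le\omega(r(\sigma))+\omega(v)$. It therefore suffices to fix $u$ and $m$, and to show that
\[
\sum_\alpha\min\Big(1,\frac{F(\alpha)}{mv^2}\Big)C^{\omega(v)}\ll h^\eps.\tag{7}
\]
Every $\alpha$ in this sum has the form $\beta+b/(mv)$, where $b$ is an integer and $\beta=-\sum_{p\mid u}\sigma^{(p)}$ is fixed. We use the following remark. If a set of points is $\delta$-spaced modulo $1$, then, apart from the point nearest to $0$ on each side, monotonicity gives
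\[
\sum F(\alpha)\le\delta^{-1}\int_{-1/2}^{1/2}F(x)\,dx\ll\delta^{-1}\log h.\tag{8}
\]

Consider first a range $X\le v<2X$, where $X\le h$ is a power of $2$. Two distinct points, with parameters $v$ and $v'$, differ by a multiple of $1/(mvv')$. Hence (8) applies with $\delta=1/(4mX^2)$, and the sum of the minima over this range is $\ll\log h$. There are $O(\log h)$ such ranges, and in each of them $C^{\omega(v)}\ll h^\eps$ by the divisor bound.

For a single $v>h$, (8) applies with $\delta=1/(mv)$, and the sum of the minima is $\ll(h+mv\log h)/(mv^2)\ll(\log h)/v$. Since
\[
\sum_{v\mid q}\frac{C^{\omega(v)}}v=\prod_{p\mid q}\Big(1+\frac Cp\Big)\le L^C\ll h^\eps,
\]
we obtain (7).
\end{proof}

Given $\alpha_1,\dots,\alpha_k\in G$, put $\sigma_0=0$, $\sigma_i=\alpha_1+\dots+\alpha_i$, $t_i=t(\sigma_{i-1},\alpha_i)$ and $t_i'=t'(\sigma_{i-1},\alpha_i)$. Apply Lemma~1 to the sums over $\alpha_k,\alpha_{k-1},\dots,\alpha_1$ in turn, with $C=1,3,\dots,3^{k-1}$. For smooth $q$ this gives
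\[
\sum_{\alpha_1,\dots,\alpha_k\in G}\ \prod_{i=1}^k\min\Big(1,\frac{F(\alpha_i)}{t_i}\Big)\ll h^\eps.\tag{9}
\]
We define the \emph{cost} of the sequence to be the complementary product
\[
\kappa=\prod_{i=1}^k\max\Big(1,\frac{F(\alpha_i)}{t_i}\Big).
\]
If $\sigma_k=0$, then $\prod t_i=\prod r(\alpha_i)$ by telescoping, and so
\[
\prod_{i=1}^k\frac{F(\alpha_i)}{r(\alpha_i)}=\kappa\prod_{i=1}^k\min\Big(1,\frac{F(\alpha_i)}{t_i}\Big).\tag{10}
\]
The left side does not depend on the order of the terms, but the cost does. Call a sequence \emph{paired} if its terms can be partitioned into pairs, each with sum $0$.

\begin{lemma}
Let $\alpha_1,\dots,\alpha_k$ be nonzero elements of $G$ with sum $0$. If the sequence is not paired, then some rearrangement of it has cost at most $2h^{(k-1)/2}$.
\end{lemma}

\begin{proof}
Put $\kappa_i=\max(1,F(\alpha_i)/t_i)$ and $\kappa_i'=\max(1,F(\alpha_i)/t_i')$. In the reversed sequence the term $\alpha_i$ leads from $-\sigma_i$ to $-\sigma_{i-1}$, so the reversed sequence has cost $\prod\kappa_i'$. Both $\kappa_i$ and $\kappa_i'$ are at most $F(\alpha_i)\le h$. At least one of them equals $1$, because $t_it_i'=r(\alpha_i)^2\ge F(\alpha_i)^2$ by (5). Thus in one of the two directions at most $\lfloor k/2\rfloor$ factors exceed $1$. This settles the case of odd $k$.

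Let $k$ be even. If two terms have sum $0$, put them first. They contribute at most $h$ to the cost, since $\kappa_1=1$, and we arrange the other $k-2$ terms by induction. We may therefore assume that no two terms have sum $0$. It is enough to find an arrangement in which
\[
\max(\kappa_j,\kappa_j')\le2h^{1/2}\quad\text{for some }j,\tag{11}
\]
since in one of the two directions at most $k/2-1$ of the other $k-1$ factors exceed $1$.

If some $F(\alpha_j)\le h^{1/2}$, then (11) holds in any arrangement. So suppose that $\|\alpha_i\|<h^{-1/2}$ for every $i$. Let $\alpha$ be a term of largest denominator, say $r$. By (5), it suffices to place $\alpha$ so that its numbers $t$ and $t'$ are both at least $\frac12\min(h,r)^{1/2}$.

Suppose that another term $\beta$ satisfies $(r,r(\beta))\ge r^{1/2}$. Begin the sequence with $\beta,\alpha$. Since $\alpha+\beta\ne0$, and $r(\alpha+\beta)$ divides the least common multiple of $r$ and $r(\beta)$, we have
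\begin{gather*}
t=\frac{r\cdot r(\alpha+\beta)}{r(\beta)}\ge r(\alpha+\beta)\ge\frac1{\|\alpha+\beta\|}>\frac{h^{1/2}}2,\\
t'=\frac{r\cdot r(\beta)}{r(\alpha+\beta)}\ge(r,r(\beta))\ge r^{1/2}.
\end{gather*}

If there is no such $\beta$, arrange the other terms in any order, and move $\alpha$ from the first place to the last, one place at a time. Its number $t'=mu^2$ starts at $1$ and ends at $r^2$. When $\alpha$ passes a term $\beta$, only primes dividing $(r,r(\beta))$ can move between $u$, $m$ and $v$. Hence $t'$ is multiplied by at most $(r,r(\beta))^2<r$. At the first place where $t'\ge r^{1/2}$ we therefore have $t'<r^{3/2}$, and so $t=r^2/t'>r^{1/2}$.
\end{proof}

The next two lemmas are algebraic. In them $L$ is any real number and $K$ is any positive integer. For numbers $y_1,\dots,y_h$ put $P_0=1$ and
\[
P_k=\sum_{\substack{1\le d_1,\dots,d_k\le h\\ d_i\text{ distinct}}}y_{d_1}\cdots y_{d_k}.
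\]

\begin{lemma}
There are polynomials $c_{K,k}(h,L)$, with $c_{K,K}=1$, such that
\[
(y_1+\dots+y_h)^K=\sum_{k=0}^Kc_{K,k}(h,L)P_k
\]
whenever every $y_d$ is $-1$ or $L-1$. With $j=K-k$, the polynomial $c_{K,k}$ is the sum of $\binom Kk\mu_j(h(L-1))^{j/2}$ and a linear combination of monomials $h^aL^b$ with $2a<j$ and $a+b\le j$.
\end{lemma}

\begin{proof}
Each $y=y_d$ satisfies $y^2=(L-1)+(L-2)y$. Hence $y^\ell=f_\ell+g_\ell y$ for $\ell\ge1$, where $f_\ell$ and $g_\ell$ are polynomials in $L$ of degree less than $\ell$, with $f_1=0$, $g_1=1$ and $f_2=L-1$.

Expand the $K$th power, and group the terms $y_{d_1}\cdots y_{d_K}$ by the partition of $\{1,\dots,K\}$ that records which $d_i$ are equal. From a block of size $\ell$ select either $f_\ell$ or $g_\ell y$. If $a$ blocks select the first and $k$ blocks the second, then summing over the indices gives
\[
(h-k)(h-k-1)\cdots(h-k-a+1)P_k
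\]
times a polynomial in $L$ of degree at most $K-k-a=j-a$. Since $f_1=0$, we may assume that $2a\le j$. Equality means that the $a$ blocks are pairs and the $k$ blocks are singletons. This occurs in $\binom Kk\mu_j$ ways, each giving the polynomial $(L-1)^{j/2}$.
\end{proof}

\begin{lemma}
Let $\lambda\ge\max(1,|L|)$ and $R\ll h\lambda$. Let $R_0,\dots,R_K$ be numbers with $R_0=1$ and $R_k=\mu_kR^{k/2}+O(h^{(k-1)/2+\eps})$ for $1\le k<K$. Then
\begin{align*}
\sum_{k=0}^Kc_{K,k}(h,L)R_k={}&\mu_K(R+h(L-1))^{K/2}+\big(R_K-\mu_KR^{K/2}\big)\\
&+O\big(\lambda^K+(h\lambda)^{(K-1)/2}(\lambda+h^\eps)\big).
\end{align*}
\end{lemma}

\begin{proof}
Since $c_{K,K}=1$, we may suppose that $R_K=\mu_KR^{K/2}$. Then $R_k\ll(h\lambda)^{k/2}$ for all $k$. Each monomial $h^aL^b$ of Lemma~3 contributes
\[
\ll h^a\lambda^{j-a}(h\lambda)^{k/2}=\lambda^K(h/\lambda)^{a+k/2}\le\lambda^K+\lambda(h\lambda)^{(K-1)/2},
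\]
because $0\le a+k/2\le(K-1)/2$. In the other terms, replacing $R_k$ by $\mu_kR^{k/2}$ introduces an error $\ll h^\eps(h\lambda)^{(K-1)/2}$. What remains is
\[
\sum_{j+k=K}\binom Kk\mu_j\mu_k(h(L-1))^{j/2}R^{k/2}=\mu_K(R+h(L-1))^{K/2},
\]
since $\binom Kk\mu_j\mu_k$ equals $\mu_K\binom{K/2}{k/2}$ if $j$ and $k$ are even, and vanishes otherwise.
\end{proof}

We return to $L=q/\phi(q)$, and prove the theorem first for smooth $q$. Write $e(x)=e^{2\pi ix}$. Then
\[
y(n)+1=\prod_{p\mid q}\Big(1-\frac1{p-1}\sum_{b=1}^{p-1}e\Big(\frac{bn}p\Big)\Big)=\sum_{\alpha\in G}\frac{\mu(r(\alpha))}{\phi(r(\alpha))}e(n\alpha),
\]
and so by orthogonality
\[
V_k=\sum_{\substack{\alpha_1,\dots,\alpha_k\in G\setminus\{0\}\\ \alpha_1+\dots+\alpha_k=0}}\ \prod_{i=1}^kw(\alpha_i),
\qquad
w(\alpha)=\frac{\mu(r(\alpha))}{\phi(r(\alpha))}\sum_{d=1}^he(d\alpha).\tag{12}
\]
Here $|w(\alpha)|\le LF(\alpha)/r(\alpha)\le L$ for $\alpha\ne0$. Since $t(0,\alpha)=r(\alpha)^2\ge F(\alpha)$, Lemma~1 with $\sigma=0$ gives
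\[
V_2=\sum_{\alpha\ne0}|w(\alpha)|^2\le L^2h\sum_{\alpha\ne0}\frac{F(\alpha)}{r(\alpha)^2}\ll h^{1+\eps}.
\]

By Lemma~2 and symmetry, the sequences in (12) that are not paired contribute at most $k!\,L^k$ times the sum of (10) over the sequences of cost at most $2h^{(k-1)/2}$. By (9) this is $\ll h^{(k-1)/2+\eps}$.

For each of the $\mu_k$ partitions of the indices into pairs, the sequences that cancel in those pairs contribute exactly $V_2^{k/2}$. A sequence that is counted for two different partitions contains the same pair $\alpha,-\alpha$ twice. The excess is therefore zero when $k=2$, and otherwise it is
\[
\ll V_2^{k/2-2}\sum_{\alpha\ne0}|w(\alpha)|^4\le L^2V_2^{k/2-1}\ll h^{k/2-1+\eps}.
\]
Thus
\[
V_k=\mu_kV_2^{k/2}+O(h^{(k-1)/2+\eps})\qquad(q\text{ smooth}).\tag{13}
\]

We remove the restriction on $q$ by passing to distinct shifts. For any $q$, let $R_k(q)$ be the average over $n$ modulo $q$ of $P_k$, formed with $y_d=y(n+d)$. We claim that, for $1\le k\le K$,
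\[
R_k(q)=\mu_kR_2(q)^{k/2}+O(h^{(k-1)/2+\eps}),\qquad R_2(q)\ll h^{1+\eps}.\tag{14}
\]
Since $y$ has mean $0$ and $y^2$ has mean $L-1$, we have $V_2=R_2(q)+h(L-1)$. Suppose that $R_2(q)\ll h^{1+\eps}$, and that the first estimate in (14) is known for all orders below $k$. Average the identity of Lemma~3 over $n$, with $k$ in place of $K$, and apply Lemma~4 with $R=R_2(q)$ and $\lambda=Lh^\eps$. This gives
\[
V_k-\mu_kV_2^{k/2}=R_k(q)-\mu_kR_2(q)^{k/2}+O(h^{(k-1)/2+\eps}L^k).\tag{15}
\]
For smooth $q$ the bound for $R_2(q)$ follows from that for $V_2$, and then (13) and (15) yield (14) by induction on $k$.

Now let $q$ be arbitrary, and let $q^*$ be the product of its prime factors up to $h^K$. By the Chinese Remainder Theorem, the mean of $\prod_{d\in\D}(y(n+d)+1)$ is the product (1) restricted to $p\mid q$. Hence $R_k(q)$ is given by (2) with this restricted product in place of $\Sing$. Let $\D\subseteq\{1,\dots,h\}$ have at most $K$ elements. For $p>h^K$ we have $\nu_p(\D)=|\D|$, so the factor at $p$ is $1+O(p^{-2})$. Any product of such factors is $1+O(h^{-K})$, while the other factors have product $\ll(\log h)^K$. There are at most $h^K$ terms in (2), and so
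\[
R_k(q)=R_k(q^*)+O(h^\eps).\tag{16}
\]
As $q^*$ is smooth, (14) holds for every $q$. Theorem~1 now follows from (14) and (15). \qed

\section{Proof of Theorem 2}

It remains only to evaluate the variance.

\begin{lemma}[Goldston]
For $h\ge2$ we have $R_2(h)=-h\log h+Ah+O(h^{1/2+\eps})$.
\end{lemma}

\begin{proof}
The factor at $p$ in $\Sing(\{0,m\})$ is $1-(p-1)^{-2}$, increased by $p(p-1)^{-2}$ when $p\mid m$. Hence for $\operatorname{Re}s>1$,
\[
\sum_{m=1}^\infty\frac{\Sing(\{0,m\})}{m^s}=\zeta(s)\zeta(s+1)T(s),
\quad
T(s)=\prod_p\Big(1+\frac{p^{1-s}-1}{(p-1)^2}\Big)\Big(1-\frac1{p^{1+s}}\Big).
\]
For $\operatorname{Re}s\ge-\frac12+\eps$ the factor at $p$ in $T(s)$ is $1+O(p^{-2}+p^{-2-2\operatorname{Re}s})$, so $T$ is analytic and bounded there. At $s=0$ each factor has value $1$ and derivative $0$. Also $\zeta(2)T(1)=1$. By Perron's formula,
\[
R_2(h)+h(h-1)=2\sum_{m\le h}(h-m)\Sing(\{0,m\})
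=\frac1{2\pi i}\int_{(2)}\zeta(s)\zeta(s+1)T(s)\frac{2h^{s+1}}{s(s+1)}\,ds.
\]
Write $\tau=\operatorname{Im}s$. The convexity bound gives $\zeta(s)\zeta(s+1)\ll|\tau|^{3/2}$ for $\operatorname{Re}s\ge-\frac12$ and $|\tau|\ge1$, so we may move the contour to $\operatorname{Re}s=-\frac12+\eps$. On this line $\zeta(s)\ll(1+|\tau|)^{1-\eps}$, and $\zeta(s+1)$ has bounded mean square (for these facts see [11, \S5.1 and Theorem 7.2]). The new integral is therefore $O(h^{1/2+\eps})$.

The residue at $s=1$ is $h^2$. Near $s=0$ we have $\zeta(s)=-\frac12(1+s\log2\pi+\cdots)$ and $\zeta(s+1)=s^{-1}(1+C_0s+\cdots)$, so the residue there is $-h(\log h+\log2\pi+C_0-1)$. The lemma follows.
\end{proof}

Take $K=\max(k,2)$, and let $q^*$ be the product of all primes up to $h^K$. The argument for (16) applies equally to the full product (1), and gives $R_k(h)=R_k(q^*)+O(h^\eps)$ and $R_2(h)=R_2(q^*)+O(h^\eps)$. By (14),
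\[
R_k(h)=\mu_kR_2(h)^{k/2}+O(h^{(k-1)/2+\eps}).
\]
Inserting Lemma~5 completes the proof. \qed

\section{Proof of Theorem 3}

Take $h=H$, and let $P_k(n)$ be formed from the numbers $y_d=\Lambda(n+d)-1$. Their sum is $\psi(n+H)-\psi(n)-H$. On expanding the products, we see from (2) and (4) that
\[
\sum_{n\le x}P_k(n)=R_k(H)x+O(H^kN^{1/2+\eps})\qquad(0\le k\le K,\ 0\le x\le N).\tag{17}
\]
Since $R_1(H)=0$, this proves the theorem for $K=1$. Suppose then that $K\ge2$, so that $H\le N^{1/2}$.

Put $\tilde y_d=\log n-1$ if $n+d$ is prime, and $\tilde y_d=-1$ otherwise. These numbers satisfy the hypothesis of Lemma~3 with $L=\log n$. Both $y_d$ and $\tilde y_d$ are $O(\log N)$, and they differ by at most $H/n$ unless $n+d$ is a higher power of a prime. Hence
\[
\sum_{n\le N}|y_d-\tilde y_d|\ll(H+N^{1/2})\log N\ll N^{1/2+\eps}.
\]
Also, by Lemma~3, the function $c_{K,k}(H,\log x)$ has maximum modulus and total variation $\ll H^{K-k}N^\eps$ on $[1,N]$. We apply the identity of that lemma to the $\tilde y_d$, sum over $n$, and change each $\tilde y_d$ back to $y_d$ on both sides. The result is
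\[
M_K(N;H)=\sum_{k=0}^K\sum_{n\le N}c_{K,k}(H,\log n)P_k(n)+O(H^KN^{1/2+\eps}).
\]
By (17) and partial summation,
\[
M_K(N;H)=\int_1^N\sum_{k=0}^Kc_{K,k}(H,\log x)R_k(H)\,dx+O(H^KN^{1/2+\eps}).
\]
Theorem~2 allows us to apply Lemma~4 to the integrand, with $L=\log x$, $\lambda=\log N\le H$ and $R=-H\log H+AH$. Here $R+H(L-1)=H(\log(x/H)+B)$, so the integrand is
\[
\mu_KH^{K/2}\Big(\log\frac xH+B\Big)^{K/2}+O\big((H\log N)^{(K-1)/2}(\log N+H^\eps)\big).
\]
Integrating over $x$ gives the theorem. \qed

\end{document}
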